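# A short proof of well-posedness for stochastic variational inequalities on non-convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckdahn, Maticiuc, Pardoux and Răşcanu proved well-posedness of the generalized Skorokhod problem $dx+\partial^-\varphi(x)\,dt\ni dm$, for continuous $m$ and semiconvex $\varphi$ with non-convex domain, and of the associated stochastic equation. We give a short, self-contained proof. One induction for the implicit Euler scheme bounds the variation of the reflection on short intervals by a constant times $\operatorname{osc}_{[s,t]}m+\sqrt{t-s}$. This replaces both the original chain of a priori estimates and the existence theory for smooth inputs. The strong stochastic solution follows from a direct Cauchy argument, which also allows random coefficients and weaker integrability.

## 1. Statements

Let $\varphi:\mathbb R^d\to(-\infty,+\infty]$ be lower semicontinuous, with nonempty domain $E=\{\varphi<\infty\}$. We write $p\in\partial^-\varphi(x)$ if $x\in E$ and
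$$\varphi(z)\ge\varphi(x)+\langle p,z-x\rangle+o(|z-x|)\qquad(z\to x).$$
Fix $\rho,\gamma,L\ge0$ and $\delta,\sigma>0$. We assume throughout the following hypotheses of [1].

* **(H1)** For $p\in\partial^-\varphi(x)$ and $z\in E$,
$$\langle p,z-x\rangle+\varphi(x)\le\varphi(z)+(\rho+\gamma|p|)|z-x|^2.$$
* **(H2)** $|\varphi(x)-\varphi(z)|\le L+L|x-z|$ for $x,z\in E$.
* **(H3)** For each $y\in E$ there are $v\in\mathbb R^d$ with $|v|\le1$ and $\lambda\in(0,1]$ such that $\lambda-\gamma(|v|+\lambda)^2\ge\sigma$ and $\overline B(x+v,\lambda)\subset E$ for all $x\in E\cap\overline B(y,\delta)$.

In particular $\sigma\le1$. By (H2), $\varphi$ is bounded on bounded subsets of $E$, so lower semicontinuity makes $E$ closed. The paper [1] also assumes that the set $E$ is semiconvex; we do not use this.

Write $\|\cdot\|_T$ for the supremum norm on $[0,T]$ and $|k|_t$ for the variation of $k$ on $[0,t]$. Path spaces carry the topology of locally uniform convergence.

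Let $x_0\in E$ and $m\in C(\mathbb R_+;\mathbb R^d)$ with $m(0)=0$. A **solution** for $(x_0,m)$ is a pair of continuous paths $(x,k)$ such that $x$ takes values in $E$, $k$ has locally bounded variation, $x+k=x_0+m$, and
$$\int_s^t\langle y-x,dk\rangle+\int_s^t\varphi(x)\,du\le\int_s^t\varphi(y)\,du+\int_s^t|y-x|^2(\rho\,du+\gamma\,d|k|)\tag{1}$$
for all $s<t$ and all continuous $y:[s,t]\to E$. This is the definition in [1]. Test paths there may leave $E$, but then the right side is $+\infty$ because $E$ is closed.

Put
$$\Lambda_m(s,t)=\sqrt{t-s}+\sup_{u,u'\in[s,t]}|m(u)-m(u')|.$$

**Theorem 1.** *For each $(x_0,m)$ there is a unique solution $(x,k)=\Gamma(x_0,m)$, and the map $\Gamma$ is continuous. There are $\varepsilon_0\in(0,1)$ and $C_0$, depending only on $\rho,\gamma,L,\delta,\sigma$, such that*
$$|k|_t-|k|_s\le C_0\Lambda_m(s,t)\qquad\text{whenever }\Lambda_m(s,t)<\varepsilon_0.\tag{2}$$
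*If $(\hat x,\hat k)=\Gamma(\hat x_0,\hat m)$, $\eta=\|m-\hat m\|_T$ and $S=|k|_T+|\hat k|_T$, then*
$$\|x-\hat x\|_T^2\le2\big(|x_0-\hat x_0|^2+\eta^2+2\eta S\big)e^{8\rho T+4\gamma S}.\tag{3}$$

Section 4.3 derives the estimates of [1], in their original form, from (2) and (3).

Next let $B$ be a multidimensional Brownian motion on a filtered probability space satisfying the usual conditions. Let $\xi$ be $\mathcal F_0$-measurable and $E$-valued, and let $Z$ be continuous and adapted with $Z_0=0$. Let the vector $F(t,x)$ and the matrix $G(t,x)$ be progressively measurable for fixed $x$ and continuous in $x\in E$. (If continuity holds only $d\mathbb P\otimes dt$-a.e., modify them on a null set.) Matrices carry the Hilbert–Schmidt norm. Put $F^\#=\sup_{x\in E}|F(\cdot,x)|$ and $G^\#=\sup_{x\in E}|G(\cdot,x)|$, and consider these conditions.

* **(S1)** $\int_0^T\big(F^\#+(G^\#)^2\big)\,dt<\infty$ a.s., for every $T$.
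* **(S2)** For some nonnegative $\kappa\in L^1_{\rm loc}(\mathbb R_+)$, $d\mathbb P\otimes dt$-a.e. and for all $x,y\in E$,
$$2\langle x-y,F(t,x)-F(t,y)\rangle+|G(t,x)-G(t,y)|^2\le\kappa(t)|x-y|^2.$$

The stochastic variational inequality is
$$(X,K)=\Gamma\big(\xi,Z+I(X)\big),\qquad I(Y)_t=\int_0^tF(s,Y_s)\,ds+\int_0^tG(s,Y_s)\,dB_s.\tag{4}$$
That is, $X+K=\xi+Z+I(X)$, and (1) holds pathwise.

**Theorem 2.**

*(i) Under (S1) and (S2), equation (4) has a continuous adapted solution, unique up to indistinguishability.*

*(ii) If $F,G,\xi$ are nonrandom and $Z=0$, then (S1) alone gives a weak solution, that is, a solution on some filtered space with some Brownian motion.*

A one-sided Lipschitz $F$ and a Lipschitz $G$, as assumed in [1], satisfy (S2). The case $G=0$ contains the results of [1] on deterministic equations with drift and on additive noise.

## 2. Previous work and what is new

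For indicator functions $\varphi=I_E$, the problem was solved by Tanaka [2] for convex domains, and by Lions and Sznitman [3] and Saisho [4] for non-convex ones. Aida and Sasaki [5] made Saisho's variation estimate quantitative. Cépa [6] treated maximal monotone operators, and hence convex $\varphi$.

Moving prox-regular sets are treated by Colombo and Monteiro Marques [7], Krejčí, Monteiro and Recupero [8], and Recupero and Stra [9]. Garrido, Kazi-Tani and Vilches [10] add Brownian noise. These four papers concern normal cones. They do not cover (H1)–(H3), under which $\varphi$ need not even be continuous on $E$.

The general result is due to Buckdahn, Maticiuc, Pardoux and Răşcanu [1]; see also the monograph [11]. We know of no later proof in this generality. Our proof shortens theirs in three places.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Approximate solutions | Existence theory for non-convex evolution equations [12, 13] | Minimize $h\varphi$ plus a quadratic |
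| Variation bound and equicontinuity | Two variation lemmas, a Gronwall estimate of the modulus of continuity, two interlaced sequences of hitting times, and a count of those times | One induction (Lemmas 3 and 4) |
| Strong solution | A weak solution via Prokhorov's and Skorokhod's theorems, identification of the limit in law, a forward stochastic inequality, and Yamada–Watanabe | The approximations are Cauchy in probability |

The conclusions are also stronger. The constants in (2) depend on neither $T$ nor $m$. For state-dependent noise, [1] proves existence for nonrandom $F,G,\xi$ with $F^\#\in L^2_{\rm loc}$ and $G^\#\in L^4_{\rm loc}$. Theorem 2 needs only $L^1_{\rm loc}$ and $L^2_{\rm loc}$, and part (i) allows random data.

Several ingredients are borrowed. The scheme is the proximal form of Moreau's catching-up algorithm [14]. Telescoping the squared distance to an interior point is classical in the convex theory and is used for prox-regular sets in [8]. Here we place that point at a distance proportional to $\Lambda_m(s,t)$. At this scale the non-convexity is a second-order error, and the telescoping gives equicontinuity as well as bounded variation. The passage to densities in §4.1, the stability computation in §4.2 and the delayed approximations in §5 follow [1]. The Cauchy argument follows Krylov's method for monotone equations [15]. All of these steps are proved below, using only textbook analysis and stochastic calculus.

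## 3. The variation estimate

Set
$$b=1+3L+4\rho,\qquad r_0=\min\Big\{\frac\delta8,\ \frac{\sigma}{128(1+\gamma)}\Big\}.$$

**Lemma 3.** *Let $y\in E$, let $v$ be given by (H3), and let $0<r\le r_0$. If $p\in\partial^-\varphi(x)$ and $|x-y|\le8r$, then*
$$\langle p,x-y-rv\rangle\ge\frac{\sigma r}2|p|-2b.$$

*Proof.* We may assume $p\ne0$. By (H1) and (H2),
$$\langle p,z-x\rangle\le b+\gamma|p||z-x|^2\qquad\text{for }z\in E,\ |z-x|\le2.$$
The choices $z=y$ and $z=x+v+\lambda p/|p|$ give
$$\langle p,y-x\rangle\le b+64\gamma r^2|p|,\qquad\langle p,v\rangle\le b-\sigma|p|.$$
Add $r$ times the second inequality to the first, and use $r\le1$ and $64\gamma r\le\sigma/2$. ∎

If $h>0$ and $Q$ is a quadratic polynomial with positive definite leading part, then $h\varphi+Q$ is lower semicontinuous and, by (H2), coercive. It therefore has a minimizer. By the definition of $\partial^-\varphi$, every minimizer $x$ satisfies
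$$-\nabla Q(x)/h\in\partial^-\varphi(x).\tag{5}$$

Fix $h>0$ and put $m_i=m(ih)$. Starting from $x_0$, let $x_i$ be any minimizer of
$$z\mapsto h\varphi(z)+\tfrac12\big|z-(x_{i-1}+m_i-m_{i-1})\big|^2.\tag{6}$$
With $q_i=x_{i-1}+m_i-m_{i-1}-x_i$, we have
$$q_i/h\in\partial^-\varphi(x_i),\qquad x_i+q_1+\dots+q_i=x_0+m_i.$$

**Lemma 4.** *Let $0<r\le r_0$ and $i<j$. If $\max_{i\le l\le j}|m_l-m_i|\le\sigma r/4$ and $4b(j-i)h\le r^2$, then*
$$|q_{i+1}|+\dots+|q_j|\le4r/\sigma.$$

*Proof.* Restarting the scheme at step $i$, we may assume $i=0$. Take $v$ from (H3) for $y=x_0$, and put $w_l=x_l-x_0-rv-m_l$. Then $w_{l-1}=w_l+q_l$. We prove by induction that, for $0\le l\le j$,
$$|w_l|^2+\frac{\sigma r}2\big(|q_1|+\dots+|q_l|\big)\le r^2+4blh.\tag{7}$$
The right side is at most $2r^2$, so the case $l=j$ proves the lemma. The case $l=0$ holds because $|v|\le1$.

Assume (7) for $l-1$. The centre of the quadratic in (6) at step $l$ is $x_0+u$, where $u=w_{l-1}+rv+m_l$. Thus $|u|\le(\sqrt2+1+\frac14)r\le3r$. Put $e=x_l-x_0$ and compare the values of (6) at $x_l$ and $x_0$. By (H2) and $2hL\le r^2\le r$,
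$$|e|^2\le2\langle e,u\rangle+2hL(1+|e|)\le7r|e|+r^2.$$
Hence $|e|\le8r$, and Lemma 3 applies at $x_l$ with $p=q_l/h$. Since $|m_l|\le\sigma r/4$, it gives $\langle q_l,w_l\rangle\ge\frac{\sigma r}4|q_l|-2bh$. Therefore
$$|w_{l-1}|^2\ge|w_l|^2+2\langle q_l,w_l\rangle\ge|w_l|^2+\frac{\sigma r}2|q_l|-4bh,$$
which proves (7) for $l$. ∎

Put $c_0=\max\{4/\sigma,2\sqrt b\}$, $\varepsilon_0=r_0/c_0$ and $C_0=4c_0/\sigma$. Lemma 4 with $r=c_0\Lambda_m(ih,jh)$ reads
$$|q_{i+1}|+\dots+|q_j|\le C_0\Lambda_m(ih,jh)\qquad\text{if }\Lambda_m(ih,jh)<\varepsilon_0.\tag{8}$$

## 4. Proof of Theorem 1

### 4.1 Existence

Variation can drop in a limit. The next lemma lets us recover the exact quadratic term in (1) nevertheless.

**Lemma 5.** *Let $x\in E$, $\theta\in\mathbb R^d$ and $\alpha\ge0$. If*
$$\langle\theta,z-x\rangle+\alpha\varphi(x)\le\alpha\varphi(z)+c|z-x|^2\qquad\text{for all }z\in E\tag{9}$$
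*holds for some $c\ge0$, then it holds for $c=\rho\alpha+\gamma|\theta|$.*

*Proof.* If $\alpha>0$, then $\theta/\alpha\in\partial^-\varphi(x)$, and (H1) applies.

If $\alpha=0$, let $x_\varepsilon$ minimize $\varepsilon\varphi(z)-\langle\theta,z-x\rangle+(c+1)|z-x|^2$. Comparison with $z=x$, together with (9) and (H2), gives
$$|x_\varepsilon-x|^2\le\varepsilon L(1+|x_\varepsilon-x|).$$
As $\varepsilon\downarrow0$, it follows that $x_\varepsilon\to x$, $\varepsilon\varphi(x_\varepsilon)\to0$, and $\theta_\varepsilon:=\theta-2(c+1)(x_\varepsilon-x)\to\theta$. By (5), $\theta_\varepsilon/\varepsilon\in\partial^-\varphi(x_\varepsilon)$. Write (H1) for this subgradient, multiply by $\varepsilon$, and let $\varepsilon\downarrow0$. ∎

Run the scheme with $h=1/n$. On $((i-1)h,ih]$ put $x^n=x_i$ and $p^n=q_i/h$. Let $k^n=\int_0^\cdot p^n\,du$ and $V^n=\int_0^\cdot|p^n|\,du$. If $[s_n,t_n]$ is the smallest interval with grid endpoints containing $[s,t]$, then (8) gives
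$$|k^n(t)-k^n(s)|\le V^n(t)-V^n(s)\le C_0\Lambda_m(s_n,t_n)\qquad\text{if }\Lambda_m(s_n,t_n)<\varepsilon_0.$$
On a bounded time interval, $\Lambda_m(s_n,t_n)$ is uniformly small when $t-s$ and $1/n$ are small. Since each $(k^n,V^n)$ is continuous, the sequence is equicontinuous there.

By Arzelà–Ascoli, a subsequence converges locally uniformly to a continuous pair $(k,V)$. We have $d|k|\le dV$, and (2) follows by continuity of $\Lambda_m$. Moreover $x^n(t)=x_0+m(t_n)-k^n(t_n)$ converges locally uniformly to $x=x_0+m-k$, which takes values in the closed set $E$.

Fix $z\in E$ and integrate (H1) for $p^n\in\partial^-\varphi(x^n)$ over an interval. The Stieltjes integrals converge, because integrands and integrators converge uniformly to continuous limits and the variations are bounded. Fatou's lemma and lower semicontinuity handle $\int\varphi(x^n)\,du$. Hence, as measures,
$$\langle z-x,dk\rangle+\varphi(x)\,dt\le\varphi(z)\,dt+|z-x|^2(\rho\,dt+\gamma\,dV).\tag{10}$$

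Put $d\nu=dt+dV$, and write $dk=\theta\,d\nu$ and $dt=\alpha\,d\nu$. Apply (10) to countably many $z$ for which the points $(z,\varphi(z))$ are dense in the graph of $\varphi|_E$. By density, for $\nu$-a.e. $u$ the triple $(x(u),\theta(u),\alpha(u))$ satisfies (9) for all $z\in E$, with $c=\rho+\gamma$. Lemma 5 replaces $c$ by $\rho\alpha(u)+\gamma|\theta(u)|$. Take $z=y(u)$ and integrate against $\nu$. Since $|\theta|\,d\nu=d|k|$, we obtain (1).

### 4.2 Uniqueness and stability

Given two solutions, use each as the test path for the other in (1) and add. This gives
$$-\langle x-\hat x,dk-d\hat k\rangle\le|x-\hat x|^2\,da,\qquad a_t=2\rho t+\gamma|k|_t+\gamma|\hat k|_t.\tag{11}$$
The path $w=x-\hat x-(m-\hat m)$ satisfies $dw=-(dk-d\hat k)$. So for $t\le T$,
$$|w(t)|^2\le|x_0-\hat x_0|^2+2\eta S+2\int_0^t|x-\hat x|^2\,da.$$
Since $|x-\hat x|^2\le2|w|^2+2\eta^2$, Gronwall's inequality gives (3).

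In particular the solution is unique. Also, $\Gamma$ is non-anticipating: the solution on $[0,T]$ depends only on $x_0$ and $m|_{[0,T]}$.

### 4.3 Global bounds and continuity

Fix $T$ and define an increasing bijection of $\mathbb R_+$ by
$$\mu_m(\varepsilon)=\varepsilon+\sup\{|m(t)-m(s)|:s,t\in[0,T],\ |t-s|\le\varepsilon\}.$$
Let $\ell_m=\mu_m^{-1}(\varepsilon_0^2/9)$. Cut $[s,t]\subset[0,T]$ into at most $1+T/\ell_m$ intervals $[u,u']$ of length at most $\ell_m$. On each of them, $\Lambda_m(u,u')\le2\sqrt{\mu_m(u'-u)}<\varepsilon_0$. Summing (2) and using $x=x_0+m-k$ gives
$$|x(t)-x(s)|+|k|_t-|k|_s\le(4C_0+2)\Big(1+\frac T{\ell_m}\Big)\min\big\{1,\sqrt{\mu_m(t-s)}\big\}.\tag{12}$$
Thus $|k|_T$ is bounded when $m$ ranges over a compact set, and (3) shows that $\Gamma$ is continuous. This proves Theorem 1. ∎

**The estimates of [1].** These are stated with the constants
$$\Delta_m=1\big/\mu_m^{-1}\big(\delta^2e^{-C(1+T+\|m\|_T)}\big),\qquad C_{T,m}=e^{C(1+T+\|m\|_T+\Delta_m)}.$$
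Choose $C\ge1$ with $e^C\ge\max\{4C_0+2,\ 9\delta^2/\varepsilon_0^2\}$. Then $1/\ell_m\le\Delta_m$, and so $(4C_0+2)(1+T/\ell_m)\le C_{T,m}$. Hence (12) gives
$$|k|_T\le C_{T,m},\qquad\|x\|_T\le|x_0|+C_{T,m},$$
$$|x(t)-x(s)|+|k|_t-|k|_s\le C_{T,m}\sqrt{\mu_m(t-s)}.$$
The quantities $T,\eta,S$ in (3) are all at most $C_{T,m}+C_{T,\hat m}$. So (3) and $k=x_0+m-x$ give the remaining estimate of [1], with a continuous function $\Psi$:
$$\|x-\hat x\|_T+\|k-\hat k\|_T\le\Psi(C_{T,m},C_{T,\hat m})\Big(|x_0-\hat x_0|+\sqrt{\|m-\hat m\|_T}\Big).$$

## 5. Proof of Theorem 2

**Step 1: approximations.** Define
$$(X^n,K^n)=\Gamma\big(\xi,Z+I(Y^n)\big),\qquad Y^n_t=X^n_{(t-1/n)^+}.$$
Because $\Gamma$ is continuous and non-anticipating, this determines continuous adapted processes successively on the intervals $[j/n,(j+1)/n]$.

Let $H_t=t+\int_0^t(F^\#+(G^\#)^2)\,ds$. Its inverse $(\tau_a)_{a\ge0}$ consists of bounded stopping times. The Burkholder–Davis–Gundy inequality gives, uniformly in $n$,
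$$\mathbb E\big|I(Y^n)_{\tau_a}-I(Y^n)_{\tau_{a'}}\big|^4\le C|a-a'|^2\qquad(|a-a'|\le1).$$
By Kolmogorov's criterion, the processes $I(Y^n)\circ\tau$ are tight. Now $I(Y^n)=(I(Y^n)\circ\tau)\circ H$, composition is continuous, and $(\xi,Z,H)$ does not depend on $n$. So the inputs $(\xi,Z+I(Y^n))$ are tight. By continuity of $\Gamma$, so are the pairs $(X^n,K^n)$. Together with (12), this gives for each $T$:
$$\|X^n\|_T+|K^n|_T\ \text{ is bounded in probability},\qquad\|X^n-Y^n\|_T\xrightarrow{\mathbb P}0.\tag{13}$$

**Step 2: the delay error.** For continuous $E$-valued processes $U,W$, put
$$\mathcal E_t(U,W)=\int_0^t\Big(|F(s,U_s)-F(s,W_s)|+G^\#_s\,|G(s,U_s)-G(s,W_s)|\Big)ds.$$
On the event $\{\|U\|_T\le R,\ \|U-W\|_T\le\eta\}$, bound the integrand by its supremum over all pairs $x,y\in E$ with $|x|\le R$ and $|x-y|\le\eta$. The resulting integral does not depend on $U,W$. It tends to $0$ a.s. as $\eta\downarrow0$, by uniform continuity on compact sets, (S1) and dominated convergence. Consequently,
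$$\|U^n\|_T\text{ bounded in probability and }\|U^n-W^n\|_T\xrightarrow{\mathbb P}0\quad\Longrightarrow\quad\mathcal E_T(U^n,W^n)\xrightarrow{\mathbb P}0.\tag{14}$$

**Step 3: the Cauchy property.** Assume (S2). Put $D=X^n-X^l$ and
$$A_t=\int_0^t\kappa\,ds+4\rho t+2\gamma\big(|K^n|_t+|K^l|_t\big),$$
$$R_t=(2\|D\|_t+4)\big(\mathcal E_t(X^n,Y^n)+\mathcal E_t(X^l,Y^l)\big).$$
By (13) and (14), $A_T$ is bounded in probability, and $R_T\to0$ in probability as $n,l\to\infty$.

The process $Z$ cancels in $D$, so $D$ is a semimartingale starting at $0$. Apply Itô's formula to $|D|^2$. In the $dt$ terms, replace $Y^n,Y^l$ by $X^n,X^l$. This costs at most $dR$, since $\big||P|^2-|P'|^2\big|\le4G^\#|P-P'|$ for matrices of norm at most $2G^\#$. Then (S2) and (11) give
$$d|D|^2\le|D|^2\,dA+dR+2\big\langle D,(G(t,Y^n_t)-G(t,Y^l_t))\,dB\big\rangle.$$
Hence $e^{-A}|D|^2\le R+M$ for a continuous local martingale $M$ with $M_0=0$.

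Fix $\eta>0$. Stopped when $R$ reaches $\eta$, the process $\eta+M$ is a nonnegative local martingale, hence a supermartingale. Its maximal inequality yields, for every $\varepsilon>0$,
$$\mathbb P\Big(\sup_{t\le T}e^{-A_t}|D_t|^2\ge\varepsilon\Big)\le\frac\eta\varepsilon+\mathbb P(R_T\ge\eta).\tag{15}$$
Let $n,l\to\infty$ and then $\eta\downarrow0$. Since $A_T$ is bounded in probability, $\|X^n-X^l\|_T\to0$ in probability.

**Step 4: proof of (i).** By Step 3 and (13), $X^n$ and $Y^n$ converge locally uniformly in probability to a continuous adapted $E$-valued process $X$. By (14), $\mathcal E_T(X,Y^n)\to0$ in probability. Since
$$\int_0^T|G(s,X_s)-G(s,Y^n_s)|^2\,ds\le2\mathcal E_T(X,Y^n),$$
we get $I(Y^n)\to I(X)$ locally uniformly in probability. By continuity of $\Gamma$, $(X^n,K^n)$ converges in probability to $\Gamma(\xi,Z+I(X))$. The first component of this limit is $X$, so it solves (4).

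For two solutions of (4), the computation of Step 3 applies with $R=0$. Then (15) gives uniqueness.

**Step 5: proof of (ii).** This is the usual martingale argument. Step 1 did not use (S2), and it also shows that the processes $N^n=\int_0^\cdot G(s,Y^n_s)\,dB_s$ are tight. By the theorems of Prokhorov and Skorokhod, along a subsequence there are copies $(X^n,K^n,N^n,B^n)$ of $(X^n,K^n,N^n,B)$ converging a.s. to some $(X,K,N,W)$. Dominated convergence and continuity of $\Gamma$ give
$$(X,K)=\Gamma\Big(\xi,\int_0^\cdot F(s,X_s)\,ds+N\Big).$$

Let $U^n=\binom{N^n}{B^n}$ and $\Sigma=\binom{G}{\mathrm{Id}}$. The processes
$$U^n\qquad\text{and}\qquad U^n(U^n)^\top-\int_0^\cdot\Sigma\Sigma^\top(s,Y^n_s)\,ds$$
are martingales in the natural filtration of $(X^n,K^n,U^n)$. Since $G^\#$ is nonrandom, the Burkholder–Davis–Gundy inequality bounds them in $L^2$ at each time, uniformly in $n$. The martingale identities, tested against bounded continuous functions of the past, therefore pass to the limit.

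Thus, in the usual augmentation of the filtration of $(X,K,N,W)$, the pair $(N,W)$ is a continuous martingale with bracket $\int_0^\cdot\Sigma\Sigma^\top(s,X_s)\,ds$. By Lévy's theorem, $W$ is a Brownian motion. The martingale $N-\int_0^\cdot G(s,X_s)\,dW_s$ has zero bracket, so it vanishes. Hence $(X,K)$ solves (4) with $W$ in place of $B$. ∎
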